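\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mob}{\mathfrak m}
\newcommand{\V}{\mathcal V}
\newcommand{\U}{\mathcal U}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{How cores and caps control the $p$-Bergman metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cho recently determined the rate at which the $p$-Bergman metric of a
convex domain of finite type tends to the Carath\'eodory metric, in terms
of a harmonic-measure average of the multitype along a complex geodesic
with coercive endpoints. We give a short proof. For every $p\ge2$ and
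every convex domain with $C^2$ boundary, the minimal $L^p$ norm of a jet is
bounded below and above by geometric means of the volumes of two convex
sets, a core and a cap. The averaged law then follows from Fatou's lemma,
without scaling limits of geodesics, boundary regularity of geodesics, or
estimates for the fibers of a left inverse. We also recover Cho's two
theorems on non-coercive contact, without a double cover.
\end{abstract}
\maketitle

\section{Introduction}

Fix a bounded convex domain $D\subset\C^n$ with $C^2$ boundary, put
$\delta=\operatorname{dist}(\cdot,\partial D)$, and fix a probability measure
$d\mu\asymp\delta^\alpha dV$ with $\alpha>-1$. For $p\ge2$, $x\in D$ and
$v\ne0$, with $f$ holomorphic and norms taken in $L^p(\mu)$, set
\begin{gather*}
 E_p(x)=\sup\{|f(x)|:\|f\|_p\le1\},\qquad
 I_p(x;v)=\inf\{\|f\|_p:f(x)=0,\ df_x(v)=1\},\\
 B_p(x;v)=\frac1{E_p(x)I_p(x;v)},\qquad
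 \gamma(x;v)=\sup\{|df_x(v)|:f(x)=0,\ \|f\|_\infty\le1\}.
\end{gather*}
These last two are the $p$-Bergman and Carath\'eodory metrics.
Chen--Zhang~\cite{CZ} showed, for Lebesgue measure, that $B_p\to\gamma$, and
Cho~\cite{Cho} found the rate. We express it through
\[
 R_p(x;v)=p\log\frac{B_p(x;v)}{\gamma(x;v)},
\]
which depends on $v$ only through the line $\C v$.

Suppose for a moment that $\partial D$ is smooth and of finite type. Each
$q\in\partial D$ has a tangential multitype $(m_1,\ldots,m_{n-1})$, with
$m_j\ge2$. In suitable unitary coordinates $(z_0,z')$ centered at $q$ there
is a local defining function
\begin{equation}\label{eq:normal}
 \re z_0+H(z')+o\Bigl(|z_0|+\sum_{j\ge1}|z_j|^{m_j}\Bigr),
\end{equation}
where the polynomial $H\ge0$ is homogeneous of degree one when $z_j$ has
weight $1/m_j$ (Yu~\cite{Yu}; see~\cite[Section~5, (5.1)]{AF}). As
in~\cite{Cho}, put $T(q)=\sum_j2/m_j$, and call $q$ \emph{coercive} if $H$
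vanishes only at $0$. A complex geodesic is a holomorphic map
$\varphi:\Delta\to D$ of the unit disc that preserves the Kobayashi distance.
Its radial limit is $\varphi^*$, and $\omega_a$ is harmonic measure at
$a\in\Delta$. The main result of~\cite{Cho} consists of the next two theorems.

\begin{maintheorem}[Window and averaged upper bound; Cho]\label{thm:A}
\leavevmode
\begin{enumerate}[(i)]
\item If $K\subset D$ is compact, then for $x\in K$, $v\ne0$ and $p\ge2$,
\[
 (1+\alpha)\log p-C_K\le R_p(x;v)\le(n+\alpha)\log p+C_K.
\]
\item If $\partial D$ is smooth and of finite type, every complex geodesic
$\varphi$ and every $a\in\Delta$ satisfy
\[
 \limsup_{p\to\infty}\frac{R_p(\varphi(a);\varphi'(a))}{\log p}
 \le1+\alpha+\int_{\partial\Delta}T(\varphi^*)\,d\omega_a.
\]
\item Put $\mathfrak l(x)=\log^+(1/\delta(x))$. For all $x\in D$, $v\ne0$ and
$p\ge2$,
\begin{align*}
 R_p(x;v)&\ge(1+\alpha)\log p-(n+2+2\alpha)\mathfrak l(x)-C,\\
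 R_p(x;v)&\le(n+\alpha)\log p+(n+1+\alpha)\mathfrak l(x)+C.
\end{align*}
Thus all limit points of $R_p(x_p;v_p)/\log p$ lie in $[1+\alpha,n+\alpha]$
whenever $\mathfrak l(x_p)=o(\log p)$.
\end{enumerate}
\end{maintheorem}

\begin{maintheorem}[Equality at coercive points; Cho]\label{thm:B}
Assume that $n\ge2$ and that $\partial D$ is smooth and of finite type. Let
$\varphi$ be a complex geodesic, and let $\mathsf C\subset\partial\Delta$ be a
Borel set on which $\varphi^*$ takes coercive values.
\begin{enumerate}[(i)]
\item For every $a\in\Delta$,
\[
 \liminf_{p\to\infty}\frac{R_p(\varphi(a);\varphi'(a))}{\log p}
 \ge1+\alpha+\int_{\mathsf C}T(\varphi^*)\,d\omega_a.
\]
\item If $\mathsf C$ has full measure, the limit exists and equals
$1+\alpha+\int_{\partial\Delta}T(\varphi^*)\,d\omega_a$.
\item If $\mathsf C$ has positive measure, no other complex geodesic has the
same value and derivative at $0$ as $\varphi$.
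\end{enumerate}
\end{maintheorem}

The proofs in~\cite{Cho}, the only ones we know of, analyze $\varphi$ at each
of its endpoints. They use H\"older continuity of geodesics, Gaussier's
scaling~\cite{Gaussier}, and the Julia--Wolff--Carath\'eodory theory of
Arosio--Fiacchi~\cite{AF}. Theorem~\ref{thm:B} needs in addition a
normal-family argument on the model domain, bounds for the scaled fibers of a
left inverse and for their Jacobians, and a transfer from Stolz regions.
We replace all of this by one estimate at finite $p$, in which the type plays
no role.

The \emph{core} at $y\in D$ is the balanced convex set
\[
 D_y=\{w\in\C^n:y+\lambda w\in D\text{ for }|\lambda|\le1\}.
\]
For $q\in\partial D$ with outer unit normal $\nu_q$, put
$L_q(z)=\langle q-z,\nu_q\rangle$. The \emph{cap} of height $t$ at $q$ is
\[
 S(q,t)=\{z\in D:|L_q(z)|<t\}.
\]
Write $\V(y)=|D_y|$ and $\U(q,t)=|S(q,t)|$ for their volumes, and
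$\omega=\omega_0$.

\begin{theorem}[Cores and caps]\label{thm:main}
Let $K\subset D$ be compact, let $\varphi$ be a complex geodesic with
$x=\varphi(0)\in K$, and let $t=1/p\le1/2$. Then
\begin{align}
 I_p(x;\varphi'(0))^p&\ge c_K\,t^{\alpha-1}
 \exp\int_{\partial\Delta}\log\V\bigl((1-t)\varphi^*+tx\bigr)\,d\omega,
 \label{eq:core}\\
 I_p(x;\varphi'(0))^p&\le C_K\,t^{\alpha-1}
 \exp\int_{\partial\Delta}\log\U(\varphi^*,t)\,d\omega.
 \label{eq:cap}
\end{align}
\end{theorem}

On the ball both volumes are comparable to $t^{n+1}$, so
$R_p=(n+\alpha)\log p+O(1)$. In general they depend on $\varphi$ only through
$x$ and the point $q=\varphi^*(\zeta)$, and can be estimated directly
from~\eqref{eq:normal}. The core has volume at least $c_qt^{2+T(q)}$, and at a
coercive point the cap has volume at most $C_qt^{2+T(q)}$.

Each inequality rests on one observation. For~\eqref{eq:core}, the Poisson
kernel on $|\lambda|=(1-t)/(1+t)$ is at least $t$. Hence $\varphi$ on this
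circle is an average of the points $(1-t)\varphi^*+tx$, and Jensen's
inequality applies because $\log\V$ is concave. For~\eqref{eq:cap}, we define
$u(z)$ as the zero of a function $g_z$ on $\Delta$ whose boundary values record
the numbers $L_{\varphi^*}(z)$. The geometric mean of $|g_z^*|$ for harmonic
measure at $u(z)$ is $O(1-|u(z)|)$. Jensen's inequality then bounds a
competitor pointwise by an average of functions concentrated on caps.

For completeness we also prove the other two lettered theorems of~\cite{Cho}.
Here $n=2$, $\mathfrak c=\partial\Delta\times\{0\}$ and $e_z=(1,0)$.

\begin{maintheorem}[Non-coercive contact; Cho]\label{thm:C}
Let $\ell\ge1$ be an integer and $0<\eps\le1/(2\ell^2)$. The set
$\Omega_\ell$ of $(z,w)$ with $|z|<1$, $|w|<\sqrt2$ and
\[
 \rho:=|z|^2-1+\eps\bigl(|w|^2-\re(\bar z^\ell w^2)\bigr)+|w|^4<0
\]
is a convex domain with real-algebraic, strongly pseudoconvex boundary. The
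points of $\mathfrak c$ have type $2$ and are not coercive, so the bound of
Theorem~\ref{thm:A}(ii) along the axis disc is $2+\alpha$. Up to
reparametrization, this disc is the only complex geodesic through any of its
jets. For $D=\Omega_\ell$ and $a\in K\Subset\Delta$,
\[
 R_p((a,0);e_z)=
 \begin{cases}
 (2+\alpha)\log p+O_K(1),&\ell=1,\\
 (\frac74+\alpha)\log p+O_K(1),&\ell\ge2.
 \end{cases}
\]
\end{maintheorem}

\begin{maintheorem}[Winding gap; Cho]\label{thm:D}
Suppose that $\Delta\times\{0\}\subset D\subset\Delta\times\C$ and
$\overline D\cap\{|z|=1\}=\mathfrak c$. Suppose that near $\mathfrak c$ the
boundary is the $C^4$ graph $|z|^2=1-Q_{\arg z}(w)$, with
\[
 Q_\theta(w)=\mathsf A(e^{i\theta})|w|^2+\re(\mathsf B(e^{i\theta})w^2)+o(|w|^2),
\]
where $\mathsf A,\mathsf B$ are smooth and $|\mathsf B|=\mathsf A>0$. Let $d$
be the winding number of $\mathsf B$, and let $a\in K\Subset\Delta$.
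\begin{enumerate}[(i)]
\item If $d\ge-1$, then $R_p((a,0);e_z)=(2+\alpha)\log p+O_K(1)$.
\item If $d\le-2$, then $R_p((a,0);e_z)\le(\frac74+\alpha)\log p+C_K$.
\end{enumerate}
\end{maintheorem}

We keep several ideas from~\cite{Cho}: restriction to the geodesic with
bounded overlap, a competitor with a $p$-dependent outer factor as in
Szeg\H{o}'s problem, the treatment of $\alpha<0$ by contraction, the proofs of
Theorem~\ref{thm:A}(i) and (iii), and the uniqueness argument. Concavity of
$\log\V$ is the analogue for cores of a theorem of
B\l ocki--Zwonek~\cite[Theorem~15]{BZ} on the indicatrix; compare
Xiong~\cite{Xiong}. The dual map is due to Lempert~\cite{Lem81} and
Royden--Wong~\cite{RWK}, and we obtain it by the argument of
Zaj\k{a}c--Zapa\l owski~\cite[Lemma~3.2]{ZZ}. The function $u$ is a
perturbation of Lempert's left inverse in the form given by
Zwonek~\cite{Zwonek}, and we factor $g_z$ in the manner of
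Berkson--Porta~\cite{BP}. What is new is Theorem~\ref{thm:main}, with the two
observations above (Lemmas~\ref{lem:poisson} and~\ref{lem:root}), and the
removal of the double cover from the proof of Theorem~\ref{thm:D}.

Section~\ref{sec:cores} proves~\eqref{eq:core} and Theorem~\ref{thm:A}, and
Section~\ref{sec:caps} proves~\eqref{eq:cap} and Theorem~\ref{thm:B}.
Theorems~\ref{thm:C} and~\ref{thm:D} are treated in
Section~\ref{sec:noncoercive}.

\section{Preliminaries}

\paragraph{Notation}
We put $\mob_a(\lambda)=(\lambda-a)/(1-\bar a\lambda)$ and
$z\cdot w=\sum z_jw_j$. The Poisson kernel is $P_a=d\omega_a/d\omega$, so that
\[
 \frac{1-|a|}{1+|a|}\le P_a\le\frac2{1-|a|}.
\]
Constants may depend on $D$ and $\mu$, and subscripts show any further
dependence. They never depend on $p$. Convexity of $D$ makes $\delta$ concave
on $\overline D$, and gives $\delta\le\re L_q$ there.

\paragraph{Results used}
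Besides the normal form~\eqref{eq:normal} and the basic theory of bounded
analytic functions~\cite{Garnett}, we use two theorems. The first is the
Brunn--Minkowski inequality~\cite{Gardner}:
$|\theta A+(1-\theta)A'|\ge|A|^\theta|A'|^{1-\theta}$ for bounded open convex
sets and $0<\theta<1$. The second is Lempert's
theorem~\cite{Lem81,Lem82}, \cite[Chapter~11]{JP}: in a bounded convex domain
every $(x,v)$ with $v\ne0$ is $(\varphi(0),\gamma(x;v)\varphi'(0))$ for some
complex geodesic $\varphi$, and every complex geodesic has a \emph{left
inverse}, a holomorphic $G:D\to\Delta$ with $G(\varphi(\lambda))=\lambda$.

\subsection{Normalizations}
Let $\varphi$ be a complex geodesic and $x=\varphi(0)$. The left inverse shows
that $\varphi^*\in\partial D$ almost everywhere. Together with Schwarz's lemma
it gives $\gamma(x;\varphi'(0))=1$, so
\begin{equation}\label{eq:R}
 R_p(x;\varphi'(0))=-\log I_p(x;\varphi'(0))^p-\log E_p(x)^p.
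\end{equation}
Since $\mob_{-a}$ carries $\omega$ to $\omega_a$, passing to
$\varphi\circ\mob_{-a}$ reduces Theorems~\ref{thm:A}(ii) and~\ref{thm:B}(i) to
the case $a=0$.

\subsection{Interior balls}
As $\partial D$ is $C^2$, there is $\varrho>0$ such that $D$ contains the ball
of radius $\varrho$ about $q-\varrho\nu_q$ for each $q\in\partial D$.

\begin{lemma}[Consequences of the ball condition]\label{lem:balls}
For $x,y\in D$ and every holomorphic $G:D\to\Delta$ with $G(x)=0$,
\[
 \V(y)\ge c\,\delta(y)^{n+1},\qquad 1-|G(y)|\ge c\,\delta(x)\delta(y).
\]
\end{lemma}

\begin{proof}
Put $s=\min\{\delta(y),\varrho\}\asymp\delta(y)$. There is a ball of radius
$\varrho$ in $D$ whose center $\hat y$ satisfies $|y-\hat y|=\varrho-s$. Split
$w=(w_0,w')$ orthogonally, with $w_0$ along a complex line through $y$ and
$\hat y$. If $|w_0|\le s/2$ and $|w'|^2\le\varrho s/2$, then
\[
 |y+w-\hat y|^2\le(\varrho-s/2)^2+\varrho s/2<\varrho^2.
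\]
These $w$ form a balanced set of volume $cs^{n+1}$, which proves the first
bound.

Let $\Phi>0$ be pluriharmonic on $D$. Harnack's inequality on the same complex
line gives $s/(2\varrho)\le\Phi(y)/\Phi(\hat y)\le2\varrho/s$, and the same
holds at $x$. Both centers lie in the compact set $\{\delta\ge\varrho\}$, on
which the values of $\Phi$ are comparable. Hence
$\Phi(y)\ge c\,\delta(x)\delta(y)\Phi(x)$. Take $\Phi=1-\re(e^{i\theta}G)$ with
$e^{i\theta}G(y)=|G(y)|$.
\end{proof}

\subsection{Volumes and multitype}
In this subsection $\partial D$ is smooth and of finite type. The function $T$
is Borel. Indeed, the number of $j$ with $m_j\ge k$ is the dimension of the
space of complex tangent vectors along which the order of contact is at least
$k$~\cite[Section~5]{AF}. This space is cut out by the vanishing of Taylor
coefficients that are continuous in $q$, so its dimension is upper
semicontinuous.

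\begin{lemma}[Cores and caps in normal form]\label{lem:type}
Let $q\in\partial D$ and $x\in D$.
\begin{enumerate}[(a)]
\item For small $t>0$, $\V((1-t)q+tx)\ge c_{q,x}t^{2+T(q)}$.
\item If $q$ is coercive, then $\U(q,t)\le C_qt^{2+T(q)}$, and $q$ is the only
zero of $L_q$ in $\overline D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the coordinates of~\eqref{eq:normal}. Then $q=0$, $L_q(z)=-z_0$ and
$\re x_0<0$, and homogeneity gives $H\le C\sum|z_j|^{m_j}$.

(a) Fix $\eta>0$ and consider the polydisc $|z_0-tx_0|<\eta t$,
$|z_j-tx_j|<(\eta t)^{1/m_j}$. As $m_j\ge2$, it satisfies
$|z_j|<2(\eta t)^{1/m_j}$ for small $t$. So~\eqref{eq:normal} is at most
$t\re x_0+C\eta t+o(t)$ on it, with $C$ independent of $\eta$. For small $\eta$
and then small $t$, the polydisc lies in $D$. Its volume is a constant times
$t^{2+T(q)}$.

(b) Now $H\ge c\sum|z_j|^{m_j}$, so~\eqref{eq:normal} gives
$\sum|z_j|^{m_j}\le C|z_0|$ on $\overline D$ near $0$. For a fixed small
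$\eta>0$, the set $\eta\overline D\subset\overline D$ lies in that
neighborhood. The inequality therefore holds on all of $\overline D$ with a
larger constant, and both claims follow.
\end{proof}

\section{Cores and the averaged upper bound}\label{sec:cores}

Put $W=\delta^\alpha\V$. By Lemma~\ref{lem:balls},
$W\ge c\,\delta^{n+1+\alpha}$.

\begin{lemma}[Submean on cores]\label{lem:submean}
The function $\log\V$ is concave on $D$. For holomorphic $f$ and $y\in D$,
\[
 W(y)|f(y)|^p\le C\int_{y+\frac12D_y}|f|^p\,d\mu.
\]
In particular
\begin{equation}\label{eq:E}
 1\le E_p(x)^p\le C\delta(x)^{-n-1-\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
Convexity of $D$ gives
$\theta D_y+(1-\theta)D_{y'}\subset D_{\theta y+(1-\theta)y'}$, so concavity
follows from the Brunn--Minkowski inequality. Since $D_y$ is balanced,
$|f(y)|^p$ is at most the Lebesgue average of $|f|^p$ over $y+\frac12D_y$. For
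$w\in D_y$, the point $y+w/2$ is the midpoint of $y$ and $y+w$, and $y$ is the
midpoint of $y\pm w/2$. Thus $\frac12\delta(y)\le\delta(y+w/2)\le2\delta(y)$,
and the inequality follows for either sign of $\alpha$. The lower bound
in~\eqref{eq:E} comes from $f=1$.
\end{proof}

\begin{lemma}[Splitting the Poisson kernel]\label{lem:poisson}
Let $\varphi:\Delta\to D$ be holomorphic, $x=\varphi(0)$, $0<t<1$ and
$r=(1-t)/(1+t)$. Put $\varphi_t=(1-t)\varphi^*+tx$. Then
$\delta(\varphi(r\zeta))\ge t\delta(x)$ for $|\zeta|=1$, and
\[
 \int\log\V(\varphi(r\zeta))\,d\omega(\zeta)\ge\int\log\V(\varphi_t)\,d\omega.
\]
\end{lemma}

\begin{proof}
The kernel $k(\zeta,\xi)=(P_{r\zeta}(\xi)-t)/(1-t)$ is nonnegative, because
$t=(1-r)/(1+r)$. It has integral one in each variable. Poisson's formula and
$\int\varphi^*d\omega=x$ give
\[
 \varphi(r\zeta)=\int\varphi_t(\xi)\,k(\zeta,\xi)\,d\omega(\xi).
\]
The values of $\varphi_t$ lie in the compact convex set
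$\{\delta\ge t\delta(x)\}$, hence so does $\varphi(r\zeta)$. Apply Jensen's
inequality to the concave function $\log\V$ and integrate in $\zeta$.
\end{proof}

\begin{lemma}[Restriction to one circle]\label{lem:circle}
Let $t=1/p\le1/2$ and $r=(1-t)/(1+t)$. With $c$ independent of the complex
geodesic $\varphi$,
\[
 I_p(\varphi(0);\varphi'(0))^p\ge\frac ct\exp\int\log W(\varphi(r\zeta))\,d\omega(\zeta).
\]
\end{lemma}

\begin{proof}
Let $G$ be a left inverse, $y=\varphi(r\zeta)$, and $z=y+w/2$ with $w\in D_y$.
The Schwarz--Pick lemma for $\lambda\mapsto G(y+\lambda w)$ gives
$|\mob_{r\zeta}(G(z))|\le1/2$, and so $|G(z)-r\zeta|\le1-r^2\le4t$. As
$r\ge1/3$, a given $z$ satisfies this only for $\zeta$ in a set of measure at
most $Ct$. Integrating Lemma~\ref{lem:submean} in $\zeta$, we obtain
\[
 \int W(\varphi(r\zeta))\,|f(\varphi(r\zeta))|^p\,d\omega(\zeta)\le Ct\|f\|_p^p.
\]
If $f\circ\varphi$ vanishes at $0$ with derivative $1$, then
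$\int\log|f(\varphi(r\zeta))|\,d\omega\ge\log r$. By Jensen's inequality the
left side is therefore at least
$r^p\exp\int\log W(\varphi(r\zeta))\,d\omega$. Finally $r^p\ge1/9$.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:core}]
Lemma~\ref{lem:poisson}, and Lemma~\ref{lem:balls} applied to a left inverse,
give
\begin{equation}\label{eq:depth}
 t\delta(x)\le\delta(\varphi(r\zeta))\le Ct/\delta(x).
\end{equation}
Hence $W\ge c_Kt^\alpha\V$ at $\varphi(r\zeta)$. Combine
Lemmas~\ref{lem:circle} and~\ref{lem:poisson}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We may take $x=\varphi(0)$ and $v=\varphi'(0)$ for a complex geodesic
$\varphi$ with left inverse $G$. By Lemma~\ref{lem:circle}
and~\eqref{eq:depth}, $I_p^p\ge ct^{-1}(t\delta(x))^{n+1+\alpha}$. On the other
hand $G$ is a competitor. Lemma~\ref{lem:balls} and the collar estimate
$\mu\{\delta<s\}\le Cs^{1+\alpha}$ give
\[
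 I_p^p\le\int_D\exp\bigl(-cp\,\delta(x)\delta(y)\bigr)\,d\mu(y)
 \le C(p\,\delta(x))^{-1-\alpha}.
\]
Inserting these bounds and~\eqref{eq:E} in~\eqref{eq:R} proves (iii), and
hence (i).

For (ii), take $a=0$. By~\eqref{eq:R}, \eqref{eq:E} and~\eqref{eq:core},
\[
 \frac{R_p}{\log p}\le\alpha-1+\int\frac{\log\V(\varphi_t)}{\log t}\,d\omega+o(1).
\]
The integrand is uniformly bounded above, since
$\V(\varphi_t)\ge c(t\delta(x))^{n+1}$. By Lemma~\ref{lem:type}(a) its upper
limit is at most $2+T(\varphi^*)$ almost everywhere. The reverse Fatou lemma
completes the proof.
\end{proof}

\section{Caps and equality at coercive points}\label{sec:caps}

In this section $\varphi$ is a complex geodesic with left inverse $G$ and
$x=\varphi(0)\in K$. We let $0<t\le1/2$ and $M=2n+1+|\alpha|$.

\begin{lemma}[Doubling of caps]\label{lem:doubling}
For $q\in\partial D$ one has $ct^{2n}\le\U(q,t)\le Ct^2$ and
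\[
 \int_D\max\{t,|L_q|\}^{-M}\,d\mu\le Ct^{\alpha-M}\,\U(q,t).
\]
\end{lemma}

\begin{proof}
Let $b\ge1$ and $S=S(q,bt)$. Contraction toward $q$ by the factor $1/b$ maps
$S$ into $S(q,t)$, so $|S|\le b^{2n}\U(q,t)$. Choosing $b$ with $S=D$ gives the
lower bound for $\U$. The upper bound holds because $D$ is bounded. We claim
that
\begin{equation}\label{eq:mass}
 \mu(S)\le Cb^{2n+|\alpha|}t^\alpha\,\U(q,t).
\end{equation}
For $\alpha\ge0$ this follows from $\delta<bt$ on $S$. For $\alpha<0$, note
that the convex set $S$ contains $y=q-ct\nu_q$, where $\delta(y)=ct$. For
$0<\theta<1$, concavity gives $\delta\ge\theta ct$ on
$\theta y+(1-\theta)S\subset S$. Hence
\[
 |S\cap\{\delta<\theta ct\}|\le\bigl(1-(1-\theta)^{2n}\bigr)|S|\le2n\theta|S|.
\]
As $\alpha>-1$, it follows that $\int_S\delta^\alpha dV\le Ct^\alpha|S|$, which
proves~\eqref{eq:mass}. The integral in the lemma is at most
$\sum_{j\ge0}(2^{j-1}t)^{-M}\mu(S(q,2^jt))$, and~\eqref{eq:mass} bounds this by
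a convergent geometric series.
\end{proof}

\begin{lemma}[The dual map]\label{lem:dual}
Let $h=(\partial_1G,\ldots,\partial_nG)\circ\varphi$. Then $h\cdot\varphi'=1$,
$|h|\le C_K$ and $\int\log|h^*|\,d\omega\ge-C$. For $z\in D$ and
$\lambda\in\Delta$,
\begin{equation}\label{eq:support}
 \re\bigl[\bar\lambda\,h(\lambda)\cdot(\varphi(\lambda)-z)\bigr]\ge-C_K(1-|\lambda|).
\end{equation}
For almost every $\zeta\in\partial\Delta$ and all $z\in\C^n$,
\begin{equation}\label{eq:dual}
 \bar\zeta\,h^*(\zeta)\cdot(\varphi^*(\zeta)-z)=|h^*(\zeta)|\,L_{\varphi^*(\zeta)}(z).
\end{equation}
\end{lemma}

\begin{proof}
The first identity is the chain rule. The Schwarz--Pick lemma on the ball of
radius $\delta(\varphi(\lambda))$ about $\varphi(\lambda)$, together with
Lemma~\ref{lem:poisson}, gives
\[
 |h(\lambda)|\le\frac{1-|\lambda|^2}{\delta(\varphi(\lambda))}\le\frac4{\delta(x)}.
\]
Since $\log|h|$ is subharmonic and bounded above,
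$\int\log|h^*|\,d\omega\ge\log|h(0)|$. Moreover
$|h(0)|\ge1/|\varphi'(0)|\ge1/\operatorname{diam}D$.

For $0\le s\le1$, the function $G_s=G((1-s)\varphi+sz)$ maps $\Delta$ to
itself, so
\[
 |G_s(\lambda)|\le\frac{|\lambda|+|G_s(0)|}{1+|\lambda||G_s(0)|}
 \le|\lambda|+(1-|\lambda|^2)|G_s(0)|.
\]
Equality holds at $s=0$. Comparing right derivatives there gives
\[
 \re\bigl[\bar\lambda\,h(\lambda)\cdot(z-\varphi(\lambda))\bigr]
 \le(1-|\lambda|^2)\,|h(0)\cdot(z-x)|,
\]
which implies~\eqref{eq:support}. Wherever $h^*$ and $\varphi^*$ exist, the
left side of~\eqref{eq:dual} thus has nonnegative real part on $D$. The
supporting hyperplane at $\varphi^*(\zeta)$ is unique, and a complex linear
form is determined by its real part. This gives~\eqref{eq:dual}.
\end{proof}

For $z\in D$ define
\[
 g_z(\lambda)=t\lambda+h(\lambda)\cdot(\varphi(\lambda)-z).
\]
By~\eqref{eq:dual}, $\bar\zeta g_z^*=t+|h^*|L_{\varphi^*}(z)$ on the circle.
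Since $\re L_{\varphi^*}(z)\ge0$ and $|h^*|\le C_K$,
\begin{equation}\label{eq:g}
 \re(\bar\zeta g_z^*)\ge t,\qquad
 c_K|h^*|\max\{t,|L_{\varphi^*}(z)|\}\le|g_z^*|\le C_K.
\end{equation}

\begin{lemma}[The geometric mean at the zero]\label{lem:root}
The function $g_z$ has exactly one zero $u(z)$ in $\Delta$. The map $u$ is
holomorphic on $D$, with $u(x)=0$ and $du_x(\varphi'(0))=1/(1+t)$, and
\begin{equation}\label{eq:mean}
 \exp\int\log|g_z^*|\,d\omega_{u(z)}\le C_K(1-|u(z)|).
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:support}, $\re(\bar\lambda g_z(\lambda))>0$ when $|\lambda|$ is
close to $1$. The argument principle gives exactly one zero, and it is simple.
The implicit function theorem makes $u$ holomorphic. Its value and derivative
at $x$ follow from $g_x(0)=0$, $g_x'(0)=1+t$ and $h(0)\cdot\varphi'(0)=1$.

Fix $z$, write $u=u(z)$, and factor
\[
 g_z(\lambda)=(\lambda-u)(1-\bar u\lambda)\,k(\lambda).
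\]
Then $k$ is bounded and holomorphic, and
$k^*=\bar\zeta g_z^*/|1-\bar u\zeta|^2$. By~\eqref{eq:g}, $\re k\ge t/4$ on the
circle and hence on $\Delta$. So $\log|k|+2\log|1-\bar u\lambda|$ is a bounded
harmonic function with boundary values $\log|g_z^*|$. Evaluating it at $0$
shows that $|k(0)|\le C_K$. Evaluating it at $u$ shows that the left side
of~\eqref{eq:mean} equals $(1-|u|^2)^2|k(u)|$. Finally, a function with
positive real part satisfies $|k(u)|\le|k(0)|(1+|u|)/(1-|u|)$.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:cap}]
Let $t=1/p$, and put $Y=|h^*|^M/\U(\varphi^*,t)$ on the circle. By
Lemmas~\ref{lem:doubling} and~\ref{lem:dual}, $\log Y$ is integrable. Let $F$
be its Herglotz integral, so that $\re F(\lambda)=\int\log Y\,d\omega_\lambda$
and
\[
 -F(0)=-\int\log Y\,d\omega\le\int\log\U(\varphi^*,t)\,d\omega+C.
\]
The function
\[
 f=(1+t)\,u\exp\{t(F(u)-F(0))\}
\]
satisfies $f(x)=0$ and $df_x(\varphi'(0))=1$. Fix $z\in D$ and write $u=u(z)$.
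By~\eqref{eq:mean}, Jensen's inequality and $P_u\le2/(1-|u|)$,
\begin{align*}
 e^{\re F(u)}
 &\le C_K(1-|u|)^M\exp\int\log\bigl(Y|g_z^*|^{-M}\bigr)\,d\omega_u\\
 &\le C_K(1-|u|)^{M-1}\int Y|g_z^*|^{-M}\,d\omega.
\end{align*}
Now $(1+t)^p\le e$ and $|u|^p(1-|u|)^{M-1}\le Ct^{M-1}$. With~\eqref{eq:g} we
obtain
\[
 |f(z)|^p\le C_Ke^{-F(0)}t^{M-1}
 \int\frac{\max\{t,|L_{\varphi^*}(z)|\}^{-M}}{\U(\varphi^*,t)}\,d\omega.
\]
Integrate in $z$ and apply Lemma~\ref{lem:doubling} at each point
$\varphi^*(\zeta)$. The result is $\|f\|_p^p\le C_Ke^{-F(0)}t^{\alpha-1}$,
which gives~\eqref{eq:cap}.
\end{proof}

\begin{lemma}[Uniqueness]\label{lem:unique}
Suppose that, for $\zeta$ in a set of positive measure, $\varphi^*(\zeta)$ is
the only zero of $L_{\varphi^*(\zeta)}$ in $\overline D$. If
$\psi:\Delta\to D$ is holomorphic with the same value and derivative at $0$ as
$\varphi$, then $\psi=\varphi$.
\end{lemma}

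\begin{proof}
The bounded holomorphic function $\lambda^{-1}h\cdot(\varphi-\psi)$ vanishes at
$0$. By~\eqref{eq:dual} its boundary values are $|h^*|L_{\varphi^*}(\psi^*)$,
which have nonnegative real part. It therefore vanishes identically. As
$h^*\ne0$ almost everywhere, $\psi^*=\varphi^*$ on a set of positive measure,
and so $\psi=\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take $a=0$. By~\eqref{eq:R}, \eqref{eq:E} and~\eqref{eq:cap},
\[
 \frac{R_p}{\log p}\ge\alpha-1+\int\frac{\log\U(\varphi^*,t)}{\log t}\,d\omega+o(1).
\]
By Lemma~\ref{lem:doubling} the integrand is at least $2-C/\log p$. By
Lemma~\ref{lem:type}(b) its lower limit is at least $2+T(\varphi^*)$ on
$\mathsf C$. Fatou's lemma gives (i), and Theorem~\ref{thm:A}(ii) then gives
(ii). Part (iii) follows from Lemmas~\ref{lem:type}(b) and~\ref{lem:unique}.
\end{proof}

\section{Non-coercive contact}\label{sec:noncoercive}

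The quadratic correction, the discs in the null direction and the Hessian
computation below are adapted from~\cite{Cho}. Allowing the discs a boundary
zero makes a double cover unnecessary, and~\eqref{eq:cap} replaces the
computation of fiber integrals.

\subsection{The winding gap}
Assume the hypotheses of Theorem~\ref{thm:D}. The axis disc has the left
inverse $z$, so $v_a=(1-|a|^2)e_z$ satisfies $\gamma((a,0);v_a)=1$. We
abbreviate $I_p=I_p((a,0);v_a)$. Near $\mathfrak c$ we have $Q\ge0$, the domain
is given by $\sigma:=1-|z|^2-Q_{\arg z}(w)>0$, and $\sigma\asymp\delta$.

Write $-\mathsf B=\mathsf A\zeta^de^{i\vartheta}$ with $\vartheta$ smooth and
real. Let $O$ be the exponential of a holomorphic function, smooth on
$\overline\Delta$, with imaginary part $\vartheta/2$ on the circle. Then
\begin{equation}\label{eq:B}
 -\mathsf B(\zeta)=\kappa(\zeta)\,\zeta^dO(\zeta)^2,\qquad
 \kappa>0\text{ continuous on }\partial\Delta.
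\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
(i) The upper bound is Theorem~\ref{thm:A}(i) with $n=2$. For the lower bound
put $u=z-\eta z^{d+1}O(z)^2w^2$, where $0<\eta\le\min\{1,\frac14\min\kappa\}$.
Evaluate $\kappa,\mathsf A,\mathsf B$ at $z/|z|$. As $(z,w)\to\mathfrak c$ in
$D$, equation~\eqref{eq:B} gives
\begin{align*}
 1-|u|^2&=1-|z|^2-\frac{2\eta}\kappa\re(\mathsf Bw^2)+\eta\,o(|w|^2)\\
 &=1-|z|^2-\frac{2\eta}\kappa Q+\eta\Bigl(\frac{2\mathsf A}\kappa+o(1)\Bigr)|w|^2,
\end{align*}
with errors uniform in $\eta$. So $1-|u|^2\ge\sigma+c\eta|w|^2$ in a
neighborhood of $\mathfrak c$ that does not depend on $\eta$. On the rest of
$D$ we have $|z|\le1-c$, and we fix $\eta$ so small that $|u|\le1-c/2$ there.
Then $\mob_a\circ u$ is a competitor, and
$1-|\mob_a(u)|^2\ge c_K(1-|u|^2)$. In the coordinates $(\sigma,\arg z,w)$,
\[
 I_p^p\le e^{-c_Kp}+C\int_{\C}\int_0^\infty
 e^{-c_Kp(\sigma+|w|^2)}\sigma^\alpha\,d\sigma\,dA(w)\le C_Kp^{-2-\alpha}.
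\]
Conclude by~\eqref{eq:R} and~\eqref{eq:E}.

(ii) By Theorem~\ref{thm:A}(i) we may assume that $t=1/p$ is small. Put
$k=-d\ge2$. For $r\in[1-2t,1-t]$, the point $b=a/r$ stays in a fixed compact
subset of $\Delta$. Define
\[
 \Pi_b(\lambda)=(\lambda-b)(1-\bar b\lambda)(1+\lambda)^{k-2}/O(\lambda).
\]
On the circle $(\zeta-b)(1-\bar b\zeta)=\zeta|\zeta-b|^2$ and
$(1+\zeta)^2=\zeta|1+\zeta|^2$. Hence~\eqref{eq:B} gives
$\mathsf B\Pi_b^2\le0$ there, whatever the parity of $k$.

For $\tau=X+iY$, the quadratic part of the nonnegative $C^4$ function
$\tau\mapsto Q_{\arg\zeta}(\tau\Pi_b(\zeta))$ is therefore
$2\mathsf A|\Pi_b|^2Y^2$. Nonnegativity on $Y=0$ forces its $X^3$ coefficient
to vanish. The remaining cubic terms and the Taylor remainder are
$O(X^4+Y^2)$, uniformly in $\zeta$ and $b$. For a small fixed $c$, the function
is thus at most $t/2$ on the rectangle
\[
 \mathcal X=\{|X|<ct^{1/4},\ |Y|<ct^{1/2}\}.
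\]
For $\tau\in\mathcal X$, the points $(r\zeta,\tau\Pi_b(\zeta))$ then have
$t/2\le\sigma\le4t$. By convexity the whole disc
$(r\lambda,\tau\Pi_b(\lambda))$, $|\lambda|\le1$, lies in $D$.

Let $f$ be a competitor and put $F(\lambda)=f(r\lambda,\tau\Pi_b(\lambda))$.
Substituting $z=r\zeta$ and $w=\tau\Pi_b(\zeta)$ gives
\[
 \|f\|_p^p\ge ct^\alpha\int_{1-2t}^{1-t}\int_{\mathcal X}
 \int_{\partial\Delta}|F|^p|\Pi_b|^2\,d\omega\,dA(\tau)\,dr.
\]
Both $F$ and $\Pi_b$ vanish at $b$. The function
$|F/\mob_b|^p|\Pi_b/\mob_b|^2$ is subharmonic, and $|\Pi_b/\mob_b|\ge c_K$ at
$b$. So the inner integral is at least $c_K|(1-|b|^2)F'(b)|^p$. Here
\[
 (1-|b|^2)F'(b)=\beta+\beta'\tau,\qquad
 \beta=\frac{r(1-|b|^2)}{1-|a|^2}=1+O_K(t),
\]
and $\beta'$ does not depend on $\tau$. Since $\mathcal X=-\mathcal X$,
convexity of $|\cdot|^p$ gives
\[
 \int_{\mathcal X}|\beta+\beta'\tau|^p\,dA(\tau)\ge\beta^p|\mathcal X|\ge c_Kt^{3/4}.
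\]
Thus $I_p^p\ge c_Kt^{7/4+\alpha}$, and~\eqref{eq:R} and~\eqref{eq:E} give (ii).
\end{proof}

\subsection{The twisted domains}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
On the cylinder $Z=\{|z|\le1,\ |w|^2\le2\}$ we have $\rho\ge|z|^2-1+|w|^4$. So
$\Omega_\ell=Z\cap\{\rho<0\}$, and its closure meets $\partial Z$ only in
$\mathfrak c$. On $Z$, the second derivative of $\rho$ in a real direction
$(\xi,\upsilon)\in\C^2$ is at least
\[
 \bigl(2-\eps\ell(\ell-1)|w|^2\bigr)|\xi|^2-4\eps\ell|w||\xi||\upsilon|
 +4|w|^2|\upsilon|^2\ge\tfrac12|\xi|^2+2|w|^2|\upsilon|^2.
\]
Thus $\rho$ is convex on $Z$, and $\rho(0)=-1$ gives $d\rho\ne0$ on its zero
set there. Near $\mathfrak c$, the function $\rho$ increases with $|z|$ and is
nonnegative on $|z|=1$. So $\rho$ is a defining function at every boundary
point, and the boundary is strongly convex where $w\ne0$.

At $q=(\zeta,0)\in\mathfrak c$, put $z=\zeta(1+z_0)$. Then
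\[
 \tfrac12\rho=\re z_0+\eps\bigl(\im(\bar\zeta^{\ell/2}w)\bigr)^2+o(|z_0|+|w|^2).
\]
Hence $q$ is strongly pseudoconvex, of type $2$, and not coercive. Also
$|L_q|=|z-\zeta|$ vanishes on $\overline{\Omega_\ell}$ only at $q$. Two complex
geodesics tangent at a point have the same value and derivative at $0$ after
reparametrization, so Lemma~\ref{lem:unique} gives the uniqueness statement.

Solving $\rho=0$ for $|z|^2$ shows that Theorem~\ref{thm:D} applies, with
$\mathsf A=\eps$, $\mathsf B=-\eps\bar\zeta^\ell$ and $d=-\ell$. This settles
$\ell=1$ and gives the upper bound for $\ell\ge2$. For the lower bound, let
$(z,w)\in S(q,t)$. Then $|z-\zeta|<t$ and $1-|z|^2<2t$, so $\rho<0$ gives
\[
 |w|^4<2t,\qquad
 2\eps\bigl(\im(\bar\zeta^{\ell/2}w)\bigr)^2\le2t+\eps\ell t|w|^2\le3t.
\]
Therefore $\U(q,t)\le Ct^{2+1/4+1/2}$, uniformly on $\mathfrak c$.
Applying~\eqref{eq:cap} to $\lambda\mapsto(\mob_{-a}(\lambda),0)$ gives
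$I_p^p\le C_Kt^{7/4+\alpha}$, and~\eqref{eq:R} and~\eqref{eq:E} finish the
proof.
\end{proof}

\section{A remaining question}

Along the axis of $\Omega_\ell$, cores bound the coefficient of $\log p$ above
by $2+\alpha$, and caps bound it below by $\frac74+\alpha$. The first value is
attained for $\ell=1$ and the second for $\ell\ge2$. Without coercivity, then,
neither half of Theorem~\ref{thm:main} is always sharp.
Cho~\cite[Section~6]{Cho} conjectures that the coefficient exists at every jet
of a smooth convex domain of finite type, and proposes a formula for it. The
present argument leaves that conjecture open.

\end{document}
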